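# A one-inequality proof of the error bounds for the compensated matrix uncertainty selector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Rosenbaum and Tsybakov's *Improved Matrix Uncertainty Selector*, with the same constants and probability. We compare the observed normal equations, entry by entry, with a linear system that the true parameter solves exactly. One inequality then gives both the feasibility of the true parameter and the error bound. We also derive the other two theorems of that paper without external results, and give an example in which all bounds of the main theorem are equalities.

## 1. The theorem

We observe $y\in\mathbb R^n$ and $Z\in\mathbb R^{n\times p}$, where
$$y=X\theta^*+\xi,\qquad Z=X+\Xi .$$
The vector $\theta^*$ has at most $s$ nonzero coordinates, $1\le s\le p$, and lies in an arbitrary given set $\Theta\subseteq\mathbb R^p$. For a matrix $A$, let $|A|_\infty$ be its largest absolute entry, so that $|Av|_\infty\le |A|_\infty|v|_1$.

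Let $D$ be the diagonal matrix with $D_{jj}=\frac1n\sum_i\mathbb E\,\Xi_{ij}^2$, and let $\widehat D$ be a diagonal estimator of $D$. Put
$$M_1=\tfrac1nX^T\Xi,\qquad M_2=\tfrac1nX^T\xi,\qquad M_3=\tfrac1n\Xi^T\xi,$$
$$M_4=\tfrac1n\big(\Xi^T\Xi-\operatorname{Diag}(\Xi^T\Xi)\big),\qquad M_5=\tfrac1n\operatorname{Diag}(\Xi^T\Xi)-D,\qquad M_6=D-\widehat D .$$
Assume that $\varepsilon\ge0$ and $\delta_1,\dots,\delta_6\ge0$ satisfy
$$\mathbb P(|M_i|_\infty>\delta_i)\le\varepsilon,\qquad i=1,\dots,6. \tag{H}$$
In [1], $\delta_6$ is called $b$, and (H) is assumed with "$\ge$" inside the probability. That hypothesis implies ours. Set
$$\mu=\delta_1+\delta_4+\delta_5+\delta_6,\qquad \tau=\delta_2+\delta_3,\qquad r(\theta)=\mu|\theta|_1+\tau,$$
$$\Psi=\tfrac1nX^TX,\qquad \widehat\Psi=\tfrac1nZ^TZ-\widehat D,\qquad g=\tfrac1nZ^Ty .$$
A *compensated matrix uncertainty (MU) selector* is any minimizer $\hat\theta$ of $|\theta|_1$ over
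$$\mathcal A=\{\theta\in\Theta:\ |\widehat\Psi\theta-g|_\infty\le r(\theta)\}.$$

For $J\subseteq\{1,\dots,p\}$, let $v_J$ agree with $v$ on $J$ and vanish elsewhere, and let $C_J=\{v:|v_{J^c}|_1\le|v_J|_1\}$. The *sensitivities* of Gautier and Tsybakov [3] are
$$\kappa_q(s)=\min_{|J|\le s}\ \min_{v\in C_J,\ |v|_q=1}|\Psi v|_\infty,\qquad 
\kappa_k^*(s)=\min_{|J|\le s}\ \min_{v\in C_J,\ v_k=1}|\Psi v|_\infty .$$
A fraction with zero denominator is read as $+\infty$.

**Theorem 1** (Rosenbaum and Tsybakov [1, Theorem 1]). *Let $\nu=2(\mu+\delta_1)|\theta^*|_1+2\tau$. With probability at least $1-6\varepsilon$, the set $\mathcal A$ is nonempty, and for every minimizer $\hat\theta$ the error $\Delta=\hat\theta-\theta^*$ satisfies*
$$|\Delta|_q\le\frac{\nu}{\kappa_q(s)}\quad(1\le q\le\infty),\qquad\quad |\Delta_k|\le\frac{\nu}{\kappa_k^*(s)}\quad(1\le k\le p), \tag{1}$$
$$\frac1n|X\Delta|_2^2\le\min\Big\{\frac{\nu^2}{\kappa_1(s)},\ 2\nu|\theta^*|_1\Big\}. \tag{2}$$

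## 2. Earlier proofs and what is new

**Earlier proofs.** The only proof I know of Theorem 1 with these constants is the original one. It rests on three lemmas.

- Lemma 2 of [1] proves $\theta^*\in\mathcal A$. It expands the residual at $\theta^*$ into six terms and bounds them in five estimates.
- Lemma 3 of [1] proves $|\Psi\Delta|_\infty\le\nu$. It uses a second decomposition, into five terms, one of which is split again into three.
- The inclusion of $\Delta$ in a cone $C_J$ is quoted from [2].

Later work concerns modified estimators, which achieve rates with $|\theta^*|_2$ in place of $|\theta^*|_1$ [4, 5, 6]. The proofs in [5, 6] still treat feasibility and error by separate calculations, and [6, (A.6)] uses the same five-term decomposition.

The proof of [5, Theorem 1] instead subtracts the constraints at $\hat\theta$ and $\theta^*$. Applied here, that shortcut gives
$$|\Psi\Delta|_\infty\le 2r(\theta^*)+(\mu+\delta_1)|\Delta|_1\le\nu+2\mu|\theta^*|_1,$$
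which is too weak for Theorem 1.

**What is new.**

1. Both decompositions are replaced by the single inequality $(\star)$ below, valid for every $\theta$. The noise terms are handled once, as errors in the coefficients of a linear system, before any estimator appears.
2. The explicit rates of [1, Theorem 2] are proved directly, without the four propositions of [3] and the interpolation step used in [1]. The hypotheses are slightly weaker and the constants no worse. The confidence bounds of [1, Theorem 3] also follow from $(\star)$.
3. An example attains all the bounds in (1) and (2) simultaneously, for every $s$.

The original proof is already elementary. The gain for Theorem 1 is in length and structure, and the rates are unchanged.

**Credit.** The matrix $Z^TX/n$, on which our proof is built, occurs implicitly in an intermediate step of [1, Lemma 3]. The argument is modeled on the simplest case in [2, Section 3], that of a linear system with a noisy matrix. Tolerances such as $r(\theta)$ are classical in backward error analysis [7, 8]. Uniform comparison of estimating equations is a standard device; see, for example, [9]. The cone argument is the usual one for the Dantzig selector [10]. No result from these papers is assumed below.

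## 3. Proof of Theorem 1

We compare the observed system $\widehat\Psi\theta=g$ with the system $G\theta=G\theta^*$, where
$$G=\tfrac1nZ^TX .$$
By the definitions,
$$\widehat\Psi-G=\tfrac1nZ^T\Xi-\widehat D=M_1+M_4+M_5+M_6,\qquad g-G\theta^*=M_2+M_3,\qquad G-\Psi=M_1^T .$$
By (H) and the union bound, with probability at least $1-6\varepsilon$,
$$|\widehat\Psi-G|_\infty\le\mu,\qquad |g-G\theta^*|_\infty\le\tau,\qquad |G-\Psi|_\infty\le\delta_1 . \tag{3}$$
Assume (3). Its first two bounds show that the residuals of the two systems differ by at most the tolerance:
$$\big|(\widehat\Psi\theta-g)-(G\theta-G\theta^*)\big|_\infty\le r(\theta)\qquad\text{for all }\theta\in\mathbb R^p. \tag{$\star$}$$

**At $\theta=\theta^*$**, inequality $(\star)$ says that $\theta^*\in\mathcal A$. Hence $|\hat\theta|_1\le|\theta^*|_1$, and so $|\Delta|_1\le2|\theta^*|_1$. Also $\Delta\in C_J$ for the support $J$ of $\theta^*$, because
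$$|\Delta_{J^c}|_1=|\hat\theta|_1-|\hat\theta_J|_1\le|\theta^*_J|_1-|\hat\theta_J|_1\le|\Delta_J|_1 .$$

**At $\theta=\hat\theta\in\mathcal A$**, inequality $(\star)$ gives $|G\Delta|_\infty\le2r(\hat\theta)$. By the last bound in (3),
$$|\Psi\Delta|_\infty\le2r(\hat\theta)+\delta_1|\Delta|_1\le\nu . \tag{4}$$

Since $C_J$ is closed under multiplication by real scalars, both $\kappa_q(s)|\Delta|_q$ and $\kappa_k^*(s)|\Delta_k|$ are at most $|\Psi\Delta|_\infty\le\nu$. This is (1). Finally, $\frac1n|X\Delta|_2^2=\Delta^T\Psi\Delta\le\nu|\Delta|_1$, and the bounds $|\Delta|_1\le\nu/\kappa_1(s)$ and $|\Delta|_1\le2|\theta^*|_1$ give (2). ∎

**Remark.** The proof uses the noise only through (3), so it applies to any matrix $\widehat D$ and any numbers $\mu,\tau,\delta_1$ for which (3) holds. For example, take $\widehat D=0$ and suppose that $|\Xi|_\infty\le\delta$, that $|Z^T\xi/n|_\infty\le\tau$, and that $\Psi$ has unit diagonal. Cauchy–Schwarz gives (3) with $\mu=\delta(1+\delta)$ and $\delta_1=\delta$. Then $\nu=2\delta(2+\delta)|\theta^*|_1+2\tau$, exactly the constant for the uncompensated selector in [2, Theorem 3].

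## 4. The other two theorems of [1]

### Explicit rates

Assumption RE($s$) says that some $\kappa_{\rm RE}(s)>0$ satisfies $v^T\Psi v\ge\kappa_{\rm RE}(s)|v_J|_2^2$ whenever $|J|\le s$ and $v\in C_J$.

**Theorem 2.** *On the event (3), every minimizer satisfies the following.*

*(a) Under RE($s$),*
$$|\Delta|_q\le\frac{2(2s)^{1/q}\,\nu}{\kappa_{\rm RE}(s)}\quad(1\le q\le2),\qquad\quad \frac1n|X\Delta|_2^2\le\frac{4s\nu^2}{\kappa_{\rm RE}(s)} .$$

*(b) If $\Psi$ has unit diagonal and $|\Psi_{ij}|\le\rho$ for $i\ne j$, where $0\le\rho<1/(2s-1)$, then*
$$|\Delta|_q\le\frac{(2s)^{1/q}\,\nu}{1-(2s-1)\rho}\qquad(1\le q\le\infty).$$

*Proof.* Let $T$ index $s$ coordinates of $\Delta$ of largest absolute value, and let $m=\min_{j\in T}|\Delta_j|$. Since $|\Delta_T|_1\ge|\Delta_J|_1\ge\frac12|\Delta|_1$, we have $\Delta\in C_T$. For $1\le q<\infty$,
$$|\Delta_{T^c}|_q^q\le m^{q-1}|\Delta_{T^c}|_1\le m^{q-1}|\Delta_T|_1\le|\Delta_T|_q^q .$$
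Thus, including the trivial case $q=\infty$,
$$|\Delta|_q\le2^{1/q}|\Delta_T|_q . \tag{5}$$

(a) By RE($s$), (4) and (5),
$$\kappa_{\rm RE}(s)|\Delta_T|_2^2\le\Delta^T\Psi\Delta\le\nu|\Delta|_1\le2\nu\sqrt s\,|\Delta_T|_2 .$$
Hence $|\Delta_T|_2\le2\nu\sqrt s/\kappa_{\rm RE}(s)$. Substituting this on the right gives the prediction bound. The $\ell_q$ bound follows from (5) and $|\Delta_T|_q\le s^{1/q-1/2}|\Delta_T|_2$.

(b) By (5), $|\Delta|_q\le(2s)^{1/q}|\Delta|_\infty$. Choose $k$ with $|\Delta_k|=|\Delta|_\infty$. Coordinate $k$ of (4) gives
$$|\Delta|_\infty\le\nu+\rho\big(|\Delta|_1-|\Delta|_\infty\big)\le\nu+(2s-1)\rho|\Delta|_\infty .$$
Solving for $|\Delta|_\infty$ proves the claim. ∎

This contains [1, Theorem 2]. Part (i) there is our case $q=1$ of (a), together with the prediction bound. Part (ii) there assumes RE($2s$), which implies RE($s$) with the same constant, and has $4$ in place of $2^{1+1/q}$. Part (iii) there has $2s$ in place of $2s-1$ and is stated as a strict inequality. Under the form of (H) used in [1], the union bound gives $|g-G\theta^*|_\infty<\tau$, so $(\star)$, (4) and (b) are strict as well.

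The ingredients of this proof are known. The power-sum inequality behind (5) is used by Cai and Zhang [11], and the coherence step follows Lounici [12]. For comparisons between restricted eigenvalue conditions, see [13].

### Confidence bounds

Define $\hat\kappa_q(s)$ and $\hat\kappa_k^*(s)$ like the sensitivities, with $\widehat\Psi$ in place of $\Psi$.

**Theorem 3** ([1, Theorem 3]). *On the event (3), every minimizer satisfies, for all $1\le q\le\infty$ and $1\le k\le p$,*
$$|\Delta|_q\le\frac{2r(\hat\theta)}{\hat\kappa_q(s)\,(1-\mu/\hat\kappa_1(s))_+},\qquad 
|\Delta_k|\le\frac{2r(\hat\theta)}{\hat\kappa_k^*(s)\,(1-\mu/\hat\kappa_1(s))_+}.$$

*Proof.* We may assume $\mu<\hat\kappa_1(s)$, since otherwise the bounds are infinite. From $|G\Delta|_\infty\le2r(\hat\theta)$ and the first bound in (3),
$$|\widehat\Psi\Delta|_\infty\le2r(\hat\theta)+\mu|\Delta|_1\le2r(\hat\theta)+\frac{\mu}{\hat\kappa_1(s)}|\widehat\Psi\Delta|_\infty .$$
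Solve for $|\widehat\Psi\Delta|_\infty$ and apply the definitions of $\hat\kappa_q(s)$ and $\hat\kappa_k^*(s)$. ∎

## 5. The bounds are attained

Theorem 1 allows deterministic noise, as noted in [1, Section 4]. In that generality its bounds can all be equalities.

**Proposition 4.** *Let $s\ge1$, and let $\delta_1,\delta_2,\delta_3\ge0$ be not all zero. There is a deterministic instance of Theorem 1, with $\varepsilon=\delta_4=\delta_5=\delta_6=0$ and with $\Theta$ the probability simplex, in which one minimizer gives equality in (1) for all $q$ and $k$. For this minimizer, $\frac1n|X\Delta|_2^2$ equals both terms of the minimum in (2). If $\tau=0$, the same holds with $\Theta=\mathbb R^p$.*

*Proof.* Take $p=2s$. Writing vectors in two blocks of length $s$, put
$$\theta^*=\tfrac1s(\mathbf 1,\mathbf 0),\qquad \hat\theta=\tfrac1s(\mathbf 0,\mathbf 1),\qquad u=(-\mathbf 1,\mathbf 1).$$
Then $\Delta=u/s$, $\mu=\delta_1$ and $\nu=4\mu+2\tau>0$. The matrix
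$$\Gamma=\begin{pmatrix}s\nu I&-\mu uu^T&\delta_2u\\-\mu uu^T&tI&\delta_3u\\ \delta_2u^T&\delta_3u^T&t\end{pmatrix}$$
is positive definite for large $t$, because the Schur complement of its first block is $tI$ plus a matrix independent of $t$. Fix such a $t$. Take $n=2p+1$, $[\,X\ \ \Xi\ \ \xi\,]=\sqrt n\,\Gamma^{1/2}$ and $\widehat D=D=tI$. Then
$$\Psi=s\nu I,\qquad M_1=-\mu uu^T,\qquad M_2=\delta_2u,\qquad M_3=\delta_3u,\qquad M_4=M_5=M_6=0,$$
so (H) holds with $\varepsilon=0$.

Since $u^T\Delta=2$ and $u^T\hat\theta=1$,
$$\widehat\Psi\hat\theta-g=G\Delta+M_1\hat\theta-\tau u=(\nu-2\mu)u-\mu u-\tau u=(\mu+\tau)u .$$
Thus $\hat\theta\in\mathcal A$. It is a minimizer because the $\ell_1$ norm is constant on the simplex.

For every $v$, the quantity $|\Psi v|_\infty=s\nu|v|_\infty$ is at least $s\nu p^{-1/q}|v|_q$ and at least $s\nu|v_k|$. Both inequalities are equalities at $u\in C_{\{1,\dots,s\}}$. Hence $\kappa_q(s)=s\nu p^{-1/q}$ and $\kappa_k^*(s)=s\nu$, and
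$$|\Delta|_q=\frac{p^{1/q}}s=\frac\nu{\kappa_q(s)},\qquad |\Delta_k|=\frac1s=\frac\nu{\kappa_k^*(s)},\qquad \Delta^T\Psi\Delta=2\nu=\frac{\nu^2}{\kappa_1(s)}=2\nu|\theta^*|_1 .$$

If $\tau=0$, then $\mu>0$ and $\widehat\Psi=4s\mu I-2\mu uu^T$, so $u^T\widehat\Psi=0$. For every $\theta\in\mathbb R^p$ we therefore have $u^T(\widehat\Psi\theta-g)=u^T(\widehat\Psi\hat\theta-g)=p\mu$, which gives $|\widehat\Psi\theta-g|_\infty\ge\mu$. Feasibility then forces $|\theta|_1\ge1$, so $\hat\theta$ is also a minimizer when $\Theta=\mathbb R^p$. ∎

To meet the form of (H) used in [1], increase every threshold by an arbitrarily small amount. The vector $\hat\theta$ remains a minimizer over the simplex. So under either convention, $\nu$ in Theorem 1 cannot be replaced by $c\nu$ with a constant $c<1$. The example does not address the best constants under further assumptions, such as independent noise.

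## References

1. M. Rosenbaum and A. B. Tsybakov. Improved matrix uncertainty selector. *IMS Collections* 9 (2013), 276–290. Numbering follows arXiv:1112.4413.
2. M. Rosenbaum and A. B. Tsybakov. Sparse recovery under matrix uncertainty. *Ann. Statist.* 38 (2010), 2620–2651.
3. E. Gautier and A. B. Tsybakov. High-dimensional instrumental variables regression and confidence sets. arXiv:1105.2454 (2011).
4. A. Belloni, M. Rosenbaum and A. B. Tsybakov. Linear and conic programming estimators in high-dimensional errors-in-variables models. arXiv:1408.0241.
5. A. Belloni, M. Rosenbaum and A. B. Tsybakov. An $\{\ell_1,\ell_2,\ell_\infty\}$-regularization approach to high-dimensional errors-in-variables models. arXiv:1412.7216.
6. A. Belloni, V. Chernozhukov, A. Kaul, M. Rosenbaum and A. B. Tsybakov. Pivotal estimation via self-normalization for high-dimensional linear models with errors in variables. arXiv:1708.08353.
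7. W. Oettli and W. Prager. Compatibility of approximate solution of linear equations with given error bounds for coefficients and right-hand sides. *Numer. Math.* 6 (1964), 405–409.
8. J. L. Rigal and J. Gaches. On the compatibility of a given solution with the data of a linear system. *J. ACM* 14 (1967), 543–548.
9. A. Belloni, V. Chernozhukov, D. Chetverikov, C. Hansen and K. Kato. High-dimensional econometrics and regularized GMM. arXiv:1806.01888.
10. E. Candès and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35 (2007), 2313–2351.
11. T. T. Cai and A. Zhang. Sharp RIP bound for sparse signal and low-rank matrix recovery. arXiv:1302.1236.
12. K. Lounici. Sup-norm convergence rate and sign concentration property of Lasso and Dantzig estimators. *Electron. J. Stat.* 2 (2008), 90–102.
13. P. C. Bellec, G. Lecué and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. arXiv:1605.08651.
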